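# Vineyards in Sublinear Time per Transposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vineyard algorithm of Cohen-Steiner, Edelsbrunner and Morozov (2006) updates the persistence pairs of a filtration with $n$ cells in $O(n)$ time per transposition. We improve this to $O(n^{0.58})$ expected amortized time, for arbitrary complexes and over any field. If the transpositions are known in advance, we obtain $O(n^{0.372})$ per transposition deterministically. In particular, the whole vineyard between two filtrations can be computed in matrix multiplication time rather than cubic time. For zigzag filtrations of graphs we obtain polylogarithmic time per switch, answering a question of Dey, Hou and Parsa.

## 1. Introduction

A *filtration* orders the $n$ cells of a complex so that faces precede cofaces. Its barcode is given by a pairing of cells. A *transposition* exchanges two consecutive cells, neither a face of the other. The *vineyard problem* is to report the changes in the pairing after each transposition. It is the basic step in computing persistence for data that vary with time or another parameter.

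### Previous results

- Cohen-Steiner, Edelsbrunner and Morozov [1] handle a transposition in $O(n)$ time. A straight-line homotopy between two filtering functions causes $O(n^2)$ transpositions, so its vineyard takes $O(n^3)$ time. To my knowledge, neither exponent has been improved for general complexes.
- A single barcode can be computed in matrix multiplication time [2]. Move schedules [3] and warm starts [4] speed up the passage between distant filtrations, but skip intermediate barcodes.
- The zigzag analogue of a transposition is a *switch* of two consecutive insertions or deletions. Its best known cost is also $O(n)$ [5, 6].
- For zigzag filtrations of graphs, Dey, Hou and Parsa [7] handle a switch in $O(\sqrt n\log n)$ time after $O(n^{3/2}\log n)$ preprocessing. They ask whether this update time can be improved [7, §6].

### New results

Field operations and word operations have unit cost, and $\tilde O$ hides polylogarithmic factors.

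Let $\omega(k)$ be the exponent of multiplying an $n^k\times n$ matrix by an $n\times n$ matrix, and let $\omega=\omega(1)$. Call $\kappa\in(0,1)$ *admissible* if $\omega(1/\kappa)<3$. Since $\omega(k)\ge k+1$, this forces $\kappa>1/2$.

By [8], $\omega<2.372$, $\omega(1.5)\le2.795$ and $\omega(2)\le3.251$. Convexity of $\omega(\cdot)$ gives $\omega(1.7245)<3$, so some $\kappa<0.58$ is admissible. If $\omega=2$, every $\kappa\in(1/2,1)$ is admissible.

**Theorem 1 (online).** Let $\kappa$ be admissible and $\varepsilon>0$. After $O(n^{\omega+\varepsilon})$ preprocessing, the persistence pairs can be maintained under any $t$ transpositions in expected total time $\tilde O(tn^\kappa)$. This gives $O(n^{0.58})$ per transposition. The answers are always correct, and each transposition may depend on earlier answers.

**Theorem 2 (offline).** Given a filtration and a sequence of $t$ transpositions, all changes of the pairing can be computed deterministically in time $O(n^{\omega+\varepsilon}+tn^{\omega-2+\varepsilon})$, for every $\varepsilon>0$. In particular, the vineyard of a straight-line homotopy takes $O(n^{2.372})$ time.

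Both theorems also hold for switches in a zigzag filtration of length $n$. Indeed, a switch reduces in constant time to at most one transposition in an ordinary filtration with $O(n)$ cells [5, §4.2].

**Theorem 3 (graphs).** After $\tilde O(n^{3/2})$ preprocessing, the barcode of a graph zigzag filtration of length $n$ can be maintained online in expected amortized time $\log^{O(1)}n$ per switch. For any fixed sequence of switches, each answer is correct with high probability.

These algorithms maintain barcodes. They do not maintain explicit representative cycles.

### The idea

Our result for graphs builds on the algorithm of Dey and Hou [9] for one-dimensional zigzag persistence on graphs. Its proof evolves a basis of cycles by adding older cycles to younger ones, but the algorithm never stores this basis. It decides each pair by a test on the edges that survive a window of the filtration, and it hands this test to a dynamic data structure.

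Theorem 3 uses their test directly. Theorems 1 and 2, for general complexes, bear a resemblance to this approach. Again the evolving basis is implicit, and each update needs just one test. We show that, for an element that stays in a window of positions, its coordinates on that window can be updated using only a short record of each swap. Old records are absorbed in batches by fast matrix multiplication.

Several standard ideas also appear: delayed updates in dynamic linear algebra [10, 11], rebuilding at geometric scales [12], offline recursion on time [13], and randomly shifted dyadic partitions [14].

## 2. Two ordered bases

Let $a_1,\dots,a_N$ and $b_1,\dots,b_N$ be ordered bases of one vector space. We call them the two *sides* and their members *elements*. A *swap at $i$* exchanges the elements at positions $i$ and $i+1$ of one side.

The *$a$-height* of a nonzero vector is the last position at which its $a$-coordinate is nonzero. The $b$-height is defined likewise. A *frame* is a basis whose $a$-heights are distinct and whose $b$-heights are distinct. List a frame as $v_1,\dots,v_N$ by $a$-height, and let $w(p)$ be the $b$-height of $v_p$.

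Let $M$ be the matrix whose $j$th column holds the $b$-coordinates of $a_j$. Every invertible matrix has a Bruhat decomposition $M=U_1PU_2$, with $U_1,U_2$ invertible upper triangular and $P$ a permutation matrix. It can be computed in $O(N^{\omega+\varepsilon})$ time [15]. The columns of $U_2^{-1}$ are then the $a$-coordinates of a frame, whose $b$-coordinates are the columns of $U_1P$.

For any frame, $a_1,\dots,a_j$ and $v_1,\dots,v_j$ have the same span. So do $b_1,\dots,b_i$ and $\{v_p:w(p)\le i\}$. Hence

$$\operatorname{rank}M[\text{rows}\ge i,\ \text{columns}\le j]=\#\{p\le j: w(p)\ge i\}.\tag{1}$$

In particular, **$w$ does not depend on the frame.**

### Reduction from persistence

Let $\partial$ be the $n\times n$ boundary matrix, and let $R(i,j)$ be the rank of its submatrix with rows $\ge i$ and columns $\le j$. The pairing lemma of [1] says that cells $i$ and $j$ form a birth–death pair exactly when

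$$R(i,j)-R(i+1,j)-R(i,j-1)+R(i+1,j-1)=1.$$

Take a power of two $N\in[4n,8n)$ and a *shift* $r\in\{0,\dots,N/2-1\}$. Writing $\mathbf 1_k$ for an identity matrix, put

$$M=\mathbf 1_r\oplus\begin{pmatrix}\mathbf 1_n&0\\ \partial&\mathbf 1_n\end{pmatrix}\oplus\mathbf 1_{N-2n-r}.$$

Transposing cells $k$ and $k+1$ is done by an $a$-swap at $r+k$ and a $b$-swap at $r+n+k$. Afterwards the same submatrix of $M$ holds the new boundary matrix, with only zeros to its left and below it. By (1), cells $i,j$ are paired exactly when $w(r+j)=r+n+i$. It therefore suffices to maintain $w$ under swaps.

### The swap rule

The following is the elimination step of [1], written for frames. Consider an $a$-swap at $i$; the rule for $b$-swaps is symmetric. Let $g=a_i$ and $f=a_{i+1}$. Choose $\lambda$ so that

$$u=v_{i+1}-\lambda v_i$$

has zero $g$-coordinate. Its $f$-coordinate is nonzero, so $u$ has $a$-height $i$ after the swap.

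- If $\lambda=0$ or $w(i)<w(i+1)$, then $u$ has $b$-height $w(i+1)$. Replace $(v_i,v_{i+1})$ by $(u,v_i)$, and exchange $w(i)$ with $w(i+1)$.
- Otherwise $u$ has $b$-height $w(i)$. Replace $(v_i,v_{i+1})$ by $(u,v_{i+1})$, and leave $w$ unchanged.

In both cases the second vector has nonzero $g$-coordinate, so its new $a$-height is $i+1$. The result is a frame.

Now list the frame by $b$-height as $y_1,\dots,y_N$, and let $j<j'$ be the two values $w(i),w(i+1)$. The rule either leaves this list unchanged or performs

$$y_{j'}\leftarrow c'y_{j'}+cy_j,\qquad c'\ne0,\tag{2}$$

where $(c',c)$ is $(1,-\lambda)$ or $(-\lambda,1)$.

### Blocks and weights

A *block* is a dyadic interval $(kd,(k+1)d]$ of positions on one side, where $d$ is a power of two. The block of a swap at $i$ is the smallest block containing $i$ and $i+1$. Its size is the *weight* of the swap. Thus the weight is twice the largest power of two dividing $i$. Write $W(\sigma)$ for the total weight of a sequence $\sigma$.

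**Lemma 4.** For a uniformly random shift $r$, each swap in the reduction has expected weight at most $2\log_2N$.

*Proof.* Its position is $r$ plus a fixed number. For $0\le k<\log_2N$, this is divisible by $2^k$ with probability $2^{-k}$. So each possible weight $2^{k+1}$ contributes at most 2 to the expectation. ∎

Call a sequence *sorted* if all its $a$-swaps precede all its $b$-swaps. Let $\sigma^*$ be the sorted rearrangement of $\sigma$ that preserves the order on each side. It has the same weight and the same final ordered bases as $\sigma$. It may produce a different frame, but it produces the same final $w$.

## 3. Locality

For an element $e$ on the $a$-side, define

$$x_e[p]=\text{the coefficient of }e\text{ in }v_p,\qquad z_e[p]=\text{the coefficient of }v_p\text{ in }e.$$

On the $b$-side use $y_p$ in place of $v_p$. These vectors are the rows of an upper triangular matrix and the columns of its inverse. Hence, if $e$ is at position $k$, then $x_e$ vanishes before $k$, $z_e$ vanishes after $k$, and both are nonzero at $k$. For distinct elements $e,f$ on the same side,

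$$\sum_p x_e[p]\,z_f[p]=0.\tag{3}$$

The *profile* of $e$ on a block $I$ containing it is the restriction of $(x_e,z_e)$ to $I$.

The *record* of a swap at $i$ consists of:

- its side and position;
- the two swapped elements, with their profiles on the swap's block just before the swap;
- the values at $i$ and $i+1$ of $w$, or of $w^{-1}$ for a $b$-swap.

The size of a record is proportional to the weight of the swap. The record determines $\lambda=x_g[i+1]/x_g[i]$, and hence the change in $w$.

**Lemma 5 (locality).** Suppose $e$ lies in the block $I$ both before and after a swap. Then $x_e|_I$ and $z_e|_I$ change by linear maps that depend only on $I$ and the record. Each map is one of the following:

1. the identity;
2. a map involving at most two coordinates;
3. the replacement of an end coordinate of $I$ by a linear combination of the others.

Type 3 occurs only if the swap crosses the boundary of $I$, in which case its weight is at least $2|I|$. At most four blocks of each size have a map other than the identity.

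*Proof.* By symmetry, consider an $a$-swap at $i$ of $g=a_i$ and $f=a_{i+1}$. Primes on $x$ and $z$ denote values after the swap.

First let $I$ be on the $a$-side. The rule changes $(v_i,v_{i+1})$ by a known invertible $2\times2$ matrix. So only coordinates $i,i+1$ of $x_e$ and $z_e$ change, by that matrix and its inverse transpose. This settles the cases where $I$ contains both positions or neither. It also gives the new profiles of $f$ and $g$ on the swap's block $J$.

If $I$ contains exactly one of the two positions, then $I\subsetneq J$, because intersecting blocks are nested. Also $e\notin\{f,g\}$, because $e$ stays in $I$.

Suppose $i=\max I$. Then $z_e[i]=0$ before and after the swap. Apply (3) to $e$ and $f$ after the swap. Every nonzero term has its index between the position of $e$ and $i$, hence in $I$. Therefore

$$x'_e[i]=-\frac1{z'_f[i]}\sum_{p\in I,\ p<i}x_e[p]\,z'_f[p].$$

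Suppose instead $i+1=\min I$. Then $x_e[i+1]=0$ before and after the swap, and (3) for $g$ and $e$ gives

$$z'_e[i+1]=-\frac1{x'_g[i+1]}\sum_{p\in I,\ p>i+1}x'_g[p]\,z_e[p].$$

Since $I\subset J$, the record determines all the coefficients.

Now let $I$ be on the $b$-side. By (2), the only possible changes are

$$x'_e[j']=c'x_e[j']+cx_e[j],\qquad z'_e[j]=z_e[j]-\frac c{c'}z_e[j'],\qquad z'_e[j']=\frac{z_e[j']}{c'}.$$

If $j'\in I$ and $j\notin I$, then $j$ precedes the position of $e$, so $x_e[j]=0$. If $j\in I$ and $j'\notin I$, then $j'$ follows the position of $e$, so $z_e[j']=0$. No coordinate outside $I$ is needed. ∎

Consequently, if $e$ stays in $I$ throughout a recorded sequence $\sigma$, we can *replay* the records to update its profile in $O(|I|+W(\sigma))$ time.

To replay for many elements at once, we express the maps as circuits. A *gate* is a linear map on one coordinate or on two consecutive coordinates; it need not be invertible. A *line circuit* of width $m$ and size $s$ is a product of $s$ gates, acting on row vectors of length $m$.

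**Lemma 6.** Let $\sigma$ be a recorded sequence of swaps, all on one side. For each block $I$, the composed maps of Lemma 5 are line circuits of width $|I|$, up to permutations of the input and output coordinates. The circuits for all blocks of one size have $O(W(\sigma))$ gates in total. For any collection of blocks, they can be built in time $\tilde O(W(\sigma)+\sum|I|)$, given the initial $w$.

*Proof.* Say the swaps are $a$-swaps. If $I$ is on the $a$-side, maps of type 2 are gates. A map of type 3 takes $O(|I|)$ gates: set the end coordinate to zero, carry it across the block while accumulating the linear combination, and carry it back by exchanges. The weight of the swap pays for these gates.

If $I$ is on the $b$-side, keep its coordinates $j$ ordered by the current value of $w^{-1}(j)$. When both indices in (2) lie in $I$, they are consecutive in this order, and the swap at most exchanges them. Otherwise the order is unchanged and at most one coordinate is rescaled. Each swap thus contributes at most one gate.

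To build the circuits, sort the coordinates of each block once and scan the records. Each record affects $O(\log N)$ blocks. ∎

## 4. Applying a line circuit to many vectors

**Lemma 7.** Let $C$ be a line circuit of width $m\le N$ and size $s\le N^{O(1)}$. Let $X$ be a $\rho\times m$ matrix.

- **(a)** If $\rho\le m$, $\kappa$ is admissible and $\beta=\lceil m^\kappa\rceil$, then $XC$ can be computed in time $\tilde O(m\beta^2+s\beta)$.
- **(b)** If $\rho\le12m$, then $XC$ can be computed in time $O((m\rho+s)N^{\omega-2+\varepsilon})$, for every $\varepsilon>0$.

*Proof.* Both parts use one recursion, with an integer parameter $1\le\beta\le m$.

A call receives a circuit of width $m'\ge\beta$ and size $s'$, together with a $\rho\times m'$ matrix. It divides the gate sequence into at most $1+s'/(m'\beta)$ consecutive *pieces*, each with at most $m'\beta$ gates, and applies them in turn. Let $Q=G_1\cdots G_\ell$ be a piece, and let $X'$ be the matrix to which it is applied.

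If $m'\le3\beta$, compute the matrix $Q$ by applying the piece to the unit vectors. Then multiply $X'$ by $Q$.

Otherwise, there are at least $m'/6$ integers $h\in[m'/3,2m'/3]$. For one of them, at most $6\beta$ gates act on the pair $\{h,h+1\}$. Let $G_k^0$ be $G_k$ with the entries $(h,h+1)$ and $(h+1,h)$ set to zero. Then $Q^0=G_1^0\cdots G_\ell^0$ is a direct sum of two line circuits, whose widths $h$ and $m'-h$ both exceed $\beta$. Telescoping gives

$$Q-Q^0=\sum_k G_1\cdots G_{k-1}\,(G_k-G_k^0)\,G^0_{k+1}\cdots G^0_\ell=UV,$$

where $U$ has at most $12\beta$ columns, one for each nonzero entry of the matrices $G_k-G^0_k$. Compute $X'Q^0$ by two recursive calls, and add $(X'U)V$.

Define a *push* to be the following task: given a line circuit of width $m'$ and size at most $m'\beta$, multiply at most $12\beta$ row vectors, each by its own suffix of the circuit. One push computes $V$. One push on the transposed circuit computes $U$. In the base case, one push computes $Q$. Thus, apart from recursion, a piece costs

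$$O(1)\text{ pushes, and }O(m'/\beta)\text{ products of a }\rho\times\beta\text{ matrix by a }\beta\times\beta\text{ matrix.}\tag{4}$$

The recursion has depth $O(\log m)$. At each depth there are at most $2s$ gates, because a gate that is cut becomes two one-coordinate gates, and these are never cut. Dividing calls into pieces therefore raises the total width by at most $2s/\beta$ at each depth. Hence

$$\sum_{\text{pieces}}m'=\tilde O(m+s/\beta).\tag{5}$$

**(a)** Since $\rho\le\beta^{1/\kappa}$, each product in (4) costs $O(\beta^3)$. A push done gate by gate costs $O(m'\beta^2)$. So a piece costs $O(m'\beta^2)$, and (5) gives the bound.

**(b)** Put $\theta=\omega+\varepsilon/3$, $K=\lceil N^{\varepsilon/3}\rceil$ and $T=KN^{\theta-2}$. We show by induction on $\nu$ that the time is $\tilde O((m\rho+s)T)$ whenever $\rho\le\min(12m,K^\nu)$. Only constantly many values of $\nu$ are needed, so the hidden factors remain polylogarithmic.

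If $\rho<12K$, apply the gates one by one. This covers $\nu=1$. Otherwise take $\beta=\lfloor\rho/(12K)\rfloor$. Each product in (4) costs $O(K\beta^\theta)=O(\beta^2T)$.

To perform a push, sort its vectors by the starting gates of their suffixes. Let $\gamma$ be the first starting gate in the later half. Recursively bring the earlier half to just before $\gamma$, and the later half to the end. Then bring the earlier half from $\gamma$ to the end in one batch. A single vector is handled gate by gate.

Each batch has at most $12\beta\le\min(12m',K^{\nu-1})$ vectors, so the induction hypothesis applies. At each of the $O(\log N)$ depths, the batches use disjoint sets of vectors and disjoint intervals of gates. A push therefore costs $\tilde O(m'\beta T)$. By (4) and (5), the total is $\tilde O((m\beta+s)T)$. ∎

## 5. The online algorithm

We prove Theorem 1. Choose the shift $r$ uniformly at random. Let $q$ be the least power of two with $q\ge N^\kappa$, so that $q^2\ge N$. We may assume $2q\le N$. A *level* is a power of two $d$ with $2q\le d\le N$.

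The *$d$-snapshot* of a frame holds the profile of every element on the block of size $d$ containing it. It has size $O(Nd)$. Restricting it gives all smaller snapshots in $O(Nd)$ total time.

### Stored data

We store the following.

- The current orders, $w$ and $w^{-1}$. A recorded swap can be applied to these arrays, or undone, in constant time.
- A *tape* of recorded swaps. Applying the swap rule along the tape to the initial frame defines the current frame.
- The $q$-snapshot of the current frame, called the *live snapshot*.
- For each level $d$, a *checkpoint* on the tape and the $d$-snapshot of the frame at that checkpoint. Larger levels have earlier or equal checkpoints.

The tape after the checkpoint of $d$ is $\mathrm{tail}(d)$. Level $d$ is *full* if its tail has weight at least $qd$. We maintain this invariant:

> Between updates, no level is full. At all times, $W(\mathrm{tail}(d))\le2qd$ for every level $d$.

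Initially the tape is empty, and all snapshots come from the Bruhat factors and their inverses. Records before the checkpoint of level $N$ can be discarded, so the stored data occupy $O(N^2)$ space.

### Three subroutines

**Fetch$(e,d)$** returns the current profile of $e$ on its block $I$ of size $d$.

Scan $\mathrm{tail}(d)$ for the last time $e$ entered $I$. If there is none, start from the profile in the $d$-snapshot. Otherwise, the entering swap has a block containing $I$, so its record gives the profile of $e$ on $I$ just after entry. In both cases $e$ stays in $I$ from then on. Replay the remaining records. The time is $O(qd)$.

**Execute** performs one swap, of weight $d$ say.

Obtain its record from the live snapshot if $d\le q$, and from two calls to Fetch otherwise. Append the record to the tape and update the arrays. Update the live snapshot by Lemma 5; this concerns $O(q)$ elements and takes $O(d)$ time for each. An element that changes its block of size $q$ gets its new profile from the record. The time is $O(qd)$.

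**Flush$(d)$** requires $\mathrm{tail}(d)$ to be sorted. It computes the $d$-snapshot of the current frame, restricts it to the smaller levels, and moves the checkpoints of all levels at most $d$ to the end of the tape.

**Lemma 8.** Flush$(d)$ takes $\tilde O(q^2d)$ time.

*Proof.* A swap between two blocks of size $d$ weighs at least $2d$. The tail contains at most $q$ such swaps, so at most $2q$ elements ever change block during it. Fetch their profiles, in $O(q^2d)$ total time.

Every other element stays in its block. Apply Lemma 6 to the $a$-part and then to the $b$-part of the tail. Evaluate each circuit on the profiles of the staying elements by Lemma 7(a), with $m=d$ and $\beta=\lceil d^\kappa\rceil\le q$. The total width is $O(N)$ and the total size is $O(qd)$. So the time is $\tilde O(N\beta^2+qd\beta)$. Since $\kappa>1/2$,

$$N\beta^2\le4dN\,d^{2\kappa-1}\le4dN^{2\kappa}\le4q^2d.$$

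Finally, restriction costs $O(Nd)=O(q^2d)$. ∎

### Processing a swap

1. Execute the swap and report the change in $w$. If no level is full, stop. Otherwise let $\Delta$ be the largest full level, and let $\sigma=\mathrm{tail}(\Delta)$.
2. Remove $\sigma$ from the tape and undo it in the arrays. Move all smaller checkpoints back to that of $\Delta$. Restore their snapshots, and the live snapshot, from the $\Delta$-snapshot.
3. Execute the swaps of $\sigma^*$ in order, producing new records. After each one, if some level below $\Delta$ is full, flush the largest such level.
4. Flush$(\Delta)$.

**Correctness.** Every flushed tail is a contiguous part of $\sigma^*$, so it is sorted. The tape before the checkpoint of $\Delta$ is untouched, so the larger snapshots remain valid. Replacing $\sigma$ by $\sigma^*$ may change the current frame, but by (1) it does not change $w$.

Next we check the invariant. A swap weighs at most $N\le qd$. So one execution takes a level that is not full to tail weight at most $2qd$. In step 3, no level below $\Delta$ is full before any execution. The tails of the other levels never exceed their weights at the end of step 1. After step 4, the levels up to $\Delta$ have empty tails. The larger levels have the same weights as after step 1, so they are not full.

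**Time.** Step 1 costs $O(q)$ per unit of weight. Steps 2–4 cost $\tilde O(qW(\sigma))$, for three reasons.

- Since $W(\sigma)\ge q\Delta$, step 2 costs $O(N\Delta)=O(qW(\sigma))$.
- The executions in step 3 cost $O(qW(\sigma))$.
- For each $d$, the calls Flush$(d)$ act on disjoint parts of $\sigma^*$, each of weight at least $qd$. By Lemma 8 they cost $\tilde O(qW(\sigma))$ together.

Each input swap belongs to $\sigma$ at most once for each value of $\Delta$. Indeed, from then on it lies before the checkpoint of $\Delta$ at the end of every update. So the total time is $\tilde O(q)$ times the total weight of the input swaps.

The reported cell pairs do not depend on $r$. Hence the sequence of transpositions does not depend on $r$ either, even if it is chosen from earlier answers. By Lemma 4, $t$ transpositions have expected total weight $O(t\log N)$. The expected time is $\tilde O(tq)=\tilde O(tn^\kappa)$. This proves Theorem 1. ∎

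## 6. The offline algorithm

We prove Theorem 2. Put $T=N^{\omega-2+\varepsilon/2}$. Divide the input into batches of $N^2$ transpositions, the last possibly shorter.

For a batch of $t'$ transpositions, count the swaps at each unshifted position and try all shifts. This takes $O(N^2)$ time. By Lemma 4, it finds a shift for which the total weight is $O(t'\log N)$. Compute a frame and its $N$-snapshot from scratch.

For an element $e$ moved by a sequence $\sigma$, let $I_\sigma(e)$ be the smallest block containing all the positions it visits. The *data* for $\sigma$ are the profiles of the moved elements on these blocks, all taken in one frame for the starting orders.

The element $e$ visits both halves of $I_\sigma(e)$, so it takes part in a swap of weight $|I_\sigma(e)|$. Each swap moves two elements. Therefore

$$\sum_e|I_\sigma(e)|\le2W(\sigma).\tag{6}$$

**Advancing the data.** Write $\sigma=\sigma_1\sigma_2$. The data for $\sigma$ restrict to data for $\sigma_1$. These are also data for $\sigma_1^*$, since sorting does not change the positions an element visits.

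Suppose we have the records of $\sigma_1^*$. We claim that data for $\sigma_2$, in the frame produced by $\sigma_1^*$, can be computed in time $\tilde O(W(\sigma)T)$.

Group the elements moved by $\sigma$ according to $I_\sigma(e)$. A block $I$ receives $\rho_I\le|I|$ elements, and they all stay in $I$. Apply Lemma 6 to the two parts of $\sigma_1^*$, for the blocks with $\rho_I>0$. The circuits have $\tilde O(W(\sigma))$ gates in total, and $\sum_I|I|\rho_I\le2W(\sigma)$ by (6). Lemma 7(b) updates all the profiles within the claimed time. Restricting them to the blocks $I_{\sigma_2}(e)\subseteq I_\sigma(e)$ proves the claim.

**Sorted sequences.** From data for a sorted $\sigma$, we compute all its records as follows. For a single swap, the data and the current $w$ give the record. Otherwise split $\sigma$ into halves $\sigma_1\sigma_2$. Recurse on $\sigma_1=\sigma_1^*$, advance the data, and recurse on $\sigma_2$. There are $O(\log N)$ depths, so the time is $\tilde O(W(\sigma)T)$.

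**General sequences.** From data for an arbitrary $\sigma$, we report all changes of $w$ as follows. A single swap is immediate. Otherwise split $\sigma$ into halves $\sigma_1\sigma_2$ and do the following.

1. Recursively report the changes for $\sigma_1$. Then undo them in the arrays holding the orders, $w$ and $w^{-1}$.
2. Compute the records of $\sigma_1^*$ by the procedure for sorted sequences.
3. Advance the data, and recursively report the changes for $\sigma_2$.

The reports are correct because $w$ does not depend on the frame. Each of the $O(\log N)$ depths costs $\tilde O(W(\sigma)T)$.

A batch thus costs $O(N^{\omega+\varepsilon})+\tilde O(t'T)$. Summing over the batches gives the stated bound.

In a straight-line homotopy, the value of each cell is linear in time. Each pair of cells therefore changes order at most once, and the $O(n^2)$ transpositions can be listed in $O(n^2\log n)$ time. This proves Theorem 2. ∎

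## 7. Zigzag filtrations of graphs

We prove Theorem 3. As in [7], the filtration starts and ends with the empty graph, and each step inserts or deletes one vertex or edge.

Treat repeated insertions as distinct copies. The associated *up-down filtration* performs all insertions, in order, and then all deletions, in order. We use two known facts.

- Its one-dimensional bars correspond, by a constant-time lookup, to the closed-closed bars in dimension 1 and the open-open bars in dimension 0 of the original filtration [16, 7].
- All other bars can be maintained in $O(\log n)$ time per switch, within our preprocessing bound [7].

A switch exchanges at most one adjacent pair of edges, either in the insertion order or in the deletion order. It remains to maintain the one-dimensional up-down bars under such swaps.

Number the edges in insertion order, and separately in reverse deletion order. Pad both orders with empty positions to length $N$, using a random shift as in Section 2. Blocks and weights are as before, and Lemma 4 applies.

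### The survival test

Let $E_i$ and $F_j$ be the prefixes of the two orders. Let $\Gamma(i,j)$ be the graph on all vertex copies with edge set $E_i\cap F_j$. These are the graphs of surviving edges used in [9, §4.1].

Represent a bar by the point $(i,j)$, where $i$ is the position of the edge whose insertion creates it and $j$ is the position of the edge whose deletion destroys it. No two points share a first coordinate, or a second coordinate.

An interval decomposition gives a basis of the total cycle space that is adapted to the cycle spaces of all the $E_i$ and $F_j$. Hence the number of points in $[1,i]\times[1,j]$ is the dimension of the cycle space of $\Gamma(i,j)$. Subtracting the count for $i-1$ gives the test of Dey and Hou in this form:

> There is a point $(i,j')$ with $j'\le j$ exactly when the $i$th inserted edge belongs to $F_j$ and its ends are connected in $\Gamma(i-1,j)$.

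### Stored data

Kapron, King and Mountjoy [17] maintain connectivity under edge insertions and deletions in polylogarithmic worst-case time per operation, with near-linear initialization. Their answers are correct with high probability on any polynomial-length sequence of operations that is independent of their random bits.

We handle parallel edges by counters. We store the memory of this structure in a balanced tree with path copying [18]. At the cost of a logarithmic factor, any version can then be queried, or modified into a new version, without affecting the others.

A *$d$-square* is a product $(i_0,i_0+d]\times(j_0,j_0+d]$ of two blocks. For each square of each size that contains a point, we store its number of points and a version representing $\Gamma(i_0,j_0)$.

The version of a $d$-square is obtained from that of its parent $2d$-square by at most $2d$ edge insertions. There are at most $\min(N,N^2/d^2)$ nonempty $d$-squares. So preprocessing uses

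$$\sum_d O\bigl(d\min(N,N^2/d^2)\bigr)=O(N^{3/2})$$

connectivity operations. The initial points are computed in near-linear time by [7].

### Processing a swap

Consider a swap of weight $W$ at position $i$ of the insertion order; the other order is symmetric. The graphs $\Gamma(k,j)$ with $k\ne i$ do not change. By the counting formula, only points with first coordinate $i$ or $i+1$ can move. The set $S$ of their second coordinates is unchanged, and $|S|\le2$.

1. **Find the new points.** For each $j\in S$, run the survival test for the new $i$th edge. The 1-square of the corresponding old point stores $\Gamma(i-1,j-1)$ or $\Gamma(i,j-1)$. So $\Gamma(i-1,j)$ is at most two edge updates away. The least $j\in S$ that passes, if any, is assigned to $i$. Any remaining member of $S$ is assigned to $i+1$.

2. **Repair the stored versions.** Only squares with $i_0=i$ are affected. Their size $d$ divides $i$, so $d\le W/2$. For each such $d$ there are at most $d$ nonempty squares, found by scanning positions $i+1,\dots,i+d$. Each needs at most one deletion and one insertion.

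3. **Move the points.** A point changes its $d$-square only if $d$ divides $i$. Build the versions of newly occupied squares from their parents, largest first, with at most $2d$ insertions each. Discard squares that have become empty.

The three steps use $O(W)$ connectivity and dictionary operations. By Lemma 4 this is $O(\log N)$ in expectation.

Restart from scratch after every $\lceil N^{3/2}\rceil$ switches, which adds polylogarithmic amortized time. Every version then has a history of polynomial length. In an execution with correct answers, these histories and the queries are determined by the input and the shift. They are therefore independent of the random bits of [17]. A union bound shows that, with high probability, no first error occurs between two restarts. This proves Theorem 3. ∎

## 8. The role of fast matrix multiplication

Theorem 1 needs only a modest multiplication algorithm to be sublinear. Strassen's algorithm gives $\omega(k)\le k-1+\log_27$, and hence $O(n^{0.84})$ per transposition. For general cell complexes, some such ingredient appears necessary.

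**Proposition 9.** For fixed $k\ge4$, detecting a $k$-clique in an $n$-vertex graph reduces, with one-sided error $1/2$, to $O(n^{k-1})$ transpositions in one filtered cell complex with $O(n)$ cells over $\mathbb F_2$.

*Proof.* Let $A$ be the adjacency matrix. Obtain $B$ from $A$ by setting each entry to zero independently with probability $1/2$. Attach $3n$ discs to a wedge of $2n$ circles, with boundary matrix

$$\begin{pmatrix}\mathbf 1&B&0\\A&0&\mathbf 1\end{pmatrix}.$$

Rows and columns can be reordered independently. List the rows from youngest to oldest, so that the pairing is determined by the ranks of top-left submatrices.

Consider each $(k-3)$-clique in turn, with common neighbourhood $S$. Using $O(n^2)$ transpositions, bring to the front the rows indexed by $S$ in the first group, followed by the second group of rows. Likewise bring to the front the columns indexed by $S$ in the first group, followed by the third group of columns.

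For each $j$, slide column $j$ of the second group through the third group and back, using $O(n)$ transpositions. Consider the moment when exactly $\ell-1$ columns of the third group precede it. The leading minor of order $|S|+\ell-1$ is 1, and the leading minor of order $|S|+\ell$ is

$$\sum_{p\in S}A_{\ell p}B_{pj}.$$

So the moving column is paired with row $\ell$ of the second group exactly when this sum is nonzero. This has probability $1/2$ if $\ell$ and $j$ have a common neighbour in $S$, and probability 0 otherwise. Checking all adjacent $\ell,j\in S$ tests for a triangle in $S$. ∎

Thus a combinatorial algorithm with polynomial preprocessing and $O(n^{1-\varepsilon})$ amortized update time would detect $k$-cliques in $O(n^{k-\varepsilon})$ time for large $k$. This would contradict the combinatorial $k$-clique hypothesis. The reduction uses dense boundary matrices, so it gives no such bound for simplicial complexes. I do not know whether the online exponent in Theorem 1 is optimal, or whether it can be achieved in the worst case per update.
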